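\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{{\sf cost}}
\newcommand{\ip}{{\sf ip}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\classW}[1]{\ensuremath{{\sf W}[#1]}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Means}{\textsc{Explainable $k$-means}}
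\newcommand{\Median}{\textsc{Explainable $k$-median}}
\newcommand{\DTS}{\textsc{Minimum Decision Tree Size}}
\newcommand{\OV}{\textsc{$K$-Orthogonal Vectors}}

\title{How Fast Can One Find the Best Explanation for Clustering?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is explainable if it is produced by a decision tree with $k$ leaves and axis-parallel cuts. For $n$ points in $\R^d$, an optimal explainable $k$-means or $k$-median clustering can be found in $n^{2d}\cdot(dn)^{\Oh(1)}$ time by dynamic programming over all boxes. The same method finds a smallest decision tree for labeled data. Bandyapadhyay, Fomin, Golovach, Lochet, Purohit, and Simonov [AAAI 2022] asked whether this running time is tight, or whether $f(d)\cdot(dn)^{\Oh(1)}$ time suffices.

We show that the exponent $2d$ is optimal up to an additive constant. Under the Strong Exponential Time Hypothesis, for every $d\geq3$ and $\varepsilon>0$, no $\Oh(n^{2d-4-\varepsilon})$ time algorithm computes (1) an optimal explainable $k$-means or $k$-median clustering, even for polylogarithmic $k$, or (2) a smallest decision tree for data with two classes. All these problems are also \classW{2}-hard parameterized by $d$. For decision trees, the previous lower bound on the exponent was of order $d/\log d$. On the positive side, we compute a $(1+\varepsilon)$-approximate explainable clustering in $(\Oh(d/\varepsilon))^k\cdot n^{1+o(1)}$ time when the coordinates are polynomially bounded integers.
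\end{abstract}

\section{Introduction}\label{sec:intro}

Decision trees are among the few learning models whose output a person can check by hand. Every node compares one feature with a threshold, and a decision is justified by the comparisons on a single root-leaf path. Moshkovitz, Dasgupta, Rashtchian, and Frost~\cite{MDRF20} used this to define \emph{explainable} $k$-means and $k$-median clustering: the $k$ clusters have to be the leaves of such a tree.

Much of the later work bounds the \emph{price of explainability}, the worst-case ratio between the costs of the best explainable and the best unrestricted clustering~\cite{CH22,EMN22,GJPS21,MS21}. For example, Gupta, Pittu, Svensson, and Yuan~\cite{GPSY23} proved that the price is $(1+o(1))\ln k$ for $k$-median and $\Oh(k\ln\ln k)$ for $k$-means. Such bounds do not tell us how to find the best tree for a given data set. Bandyapadhyay et al.~\cite{BFGLPS22} showed that this task is {\sf NP}-hard, and \classW{2}-hard parameterized by $k$. Laber~\cite{Laber22} and Gupta et al.~\cite{GPSY23} proved hardness of approximation. In all these reductions the dimension grows with the input.

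When the dimension $d$ is fixed, the problem is solvable in polynomial time~\cite{BFGLPS22,CH22}. The region of a tree node is a box with $2d$ sides, and each side has about $n$ relevant positions. Dynamic programming over these boxes takes $n^{2d}\cdot(dn)^{\Oh(1)}$ time. The same scheme applies to supervised learning. Kobourov et al.~\cite{KLM23} used it to compute a smallest decision tree consistent with $n$ labeled points in $\Oh(n^{2d+1}d)$ time. They also proved that this problem is \classW{1}-hard parameterized by $d$, and that it has no $f(d)\cdot n^{o(d/\log d)}$ time algorithm under the Exponential Time Hypothesis (ETH). This leaves room for running times like $n^{d/10}$ or even $n^{\Oh(d/\log d)}$. For explainable clustering we are not aware of any earlier lower bound in terms of $d$, and Bandyapadhyay et al.~\cite{BFGLPS22} left the following two questions open.
\begin{itemize}
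\item Is the bound $n^{2d}\cdot(dn)^{\Oh(1)}$ tight?
\item Is explainable clustering fixed-parameter tractable in the dimension?
\end{itemize}

\medskip\noindent\textbf{Our contributions.}
We answer both questions. Under the Strong Exponential Time Hypothesis (SETH), neither \Means{} nor \Median{} can be solved in $\Oh(n^{2d-4-\varepsilon})$ time, for any fixed $d\geq 3$ and $\varepsilon>0$. This holds for unweighted points and polylogarithmic $k$. For such $k$, the dynamic program runs in $n^{2d+1+o(1)}$ time, so the optimal exponent lies between $2d-4$ and $2d+1$. The same reduction shows that both problems are \classW{2}-hard parameterized by $d$ and have no $f(d)\cdot n^{o(d)}$ time algorithm under ETH. These results are proved in Section~\ref{sec:clustering}.

In Section~\ref{sec:dts} we prove the same three lower bounds for the classical problem of finding a smallest decision tree for two classes. This reduces the gap left by Kobourov et al.\ to an additive constant in the exponent. The bounds carry over to classification and regression trees of a given size with minimum training error.

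To reach the coefficient $2$, almost every side of a box must make its own choice among $n^{1-o(1)}$ options. We thus cannot spend two sides on one choice, or one point on each pair of options. Our reductions place points along $K=2d-4$ coordinate half-axes, and a single cut on each half-axis selects a vector from a list. The remaining two coordinates force the tree to make these cuts first, and they test the $K$ selected vectors jointly.

Finally, we show that an arbitrarily small loss in the objective removes $d$ from the exponent of $n$, at the expense of an exponential dependence on $k$. Section~\ref{sec:approx} gives a $(1+\varepsilon)$-approximation in time $(\Oh(d/\varepsilon))^k\cdot n^{1+o(1)}$, up to a factor logarithmic in the size of the coordinates. Bandyapadhyay et al.\ asked for an approximation scheme parameterized by $k$, and this provides one whenever $d$ is a parameter as well. Table~\ref{tab:results} lists the results.

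\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem}&\textbf{Earlier work}&\textbf{This paper}\\
\hline
Explainable clustering& $n^{2d}\cdot(dn)^{\Oh(1)}$ \cite{BFGLPS22}& no $\Oh(n^{2d-4-\varepsilon})$\\
&& \classW{2}-hard in $d$\\
\hline
Smallest decision tree& $\Oh(n^{2d+1}d)$, no $f(d)\,n^{o(d/\log d)}$ \cite{KLM23}& no $\Oh(n^{2d-4-\varepsilon})$\\
& \classW{1}-hard in $d$ \cite{KLM23}& \classW{2}-hard in $d$\\
\hline
Approximate& $(8dk/\varepsilon)^k\,n^{\Oh(1)}$,& $(\Oh(d/\varepsilon))^k\,n^{1+o(1)}$,\\
explainable clustering& deletes $\varepsilon n$ points \cite{BFGLPS22}& factor $1+\varepsilon$, no deletions\\
\hline
\end{tabular}
\caption{Running times in terms of the dimension. The bounds with exponent $2d-4$ assume SETH.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. The problem we reduce from, and its hardness, go back to Williams~\cite{Williams05} and P\u{a}tra\c{s}cu and Williams~\cite{PW10}. Groups of identical points are used to fix cluster centers in~\cite{BFGLPS22,GPSY23}. Well-separated clusters with overlapping projections underlie the lower bounds on the price of explainability in~\cite{CH22,EMN22,GJPS21,MS21}. Kobourov et al.~\cite{KLM23} force cuts with adjacent red and blue points. The binary search over thresholds in Section~\ref{sec:approx} is due to Ordyniak and Szeider~\cite{OS21} and was refined in~\cite{KLM23}.

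\section{Preliminaries}\label{sec:prelim}

\paragraph{$k$-means/median.}
We write $[m]=\{1,\dots,m\}$. A collection of points may contain identical points, and its size counts them with multiplicity. For a collection $\bfC$ in $\R^d$ and $q\in\{1,2\}$, let
\[
\cost_q(\bfC)=\min_{\bfc\in\R^d}\sum_{\bfw\in\bfC}\|\bfw-\bfc\|_q^q .
\]
The cost of a clustering is the sum of the costs of its clusters. The case $q=1$ is $k$-median and the case $q=2$ is $k$-means. Note that $\cost_q(\bfC)$ is the sum of the costs of the projections of $\bfC$ to the coordinates. It does not increase when points are deleted.

\paragraph{Threshold trees.}
A \emph{threshold tree} is a rooted full binary tree with a \emph{cut} $(i,\theta)$ at every nonleaf node. A point $\bfw$ that reaches this node moves to the left child if $\bfw[i]\leq\theta$, and to the right child otherwise. The set of points of $\R^d$ that reach a node is a box. Hence, if some points reach a node, then so does their whole bounding box.

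An \emph{explainable $k$-clustering} of $\bfX$ is the partition of $\bfX$ given by the leaves of a tree with at most $k$ leaves. Splitting a cluster never increases the cost, so requiring exactly $k$ leaves gives the same optimum.

\paragraph{Parameterized complexity and SETH.}
We refer to~\cite{Cygan15} for parameterized complexity and for ETH. SETH~\cite{IP01,IPZ01} states that for every $\delta>0$ there is a $w$ such that $w$-\textsc{SAT} on $\nu$ variables cannot be solved in $\Oh(2^{(1-\delta)\nu})$ time.

In \OV{} we are given vectors $\bfu_{t,p}\in\{0,1\}^h$ for $t\in[K]$ and $p\in\{0,\dots,N-1\}$. A \emph{choice} is a tuple $\bfp=(p_1,\dots,p_K)\in\{0,\dots,N-1\}^K$. It is a \emph{solution} if for every $j\in[h]$ there is a $t$ with $\bfu_{t,p_t}[j]=0$. The task is to decide whether a solution exists. The next lemma collects standard consequences of a reduction from this problem~\cite{PW10,Williams05}.

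\begin{lemma}\label{lem:ov}
Suppose that for even $K\geq2$, \OV{} reduces to instances of a problem $\Pi$ with $n\leq N\cdot(Kh)^{\Oh(1)}$ points in dimension $d=K/2+2$, in time $N\cdot(Kh\log 2N)^{\Oh(1)}$. Then:
\begin{enumerate}
\item[(a)] unless SETH fails, $\Pi$ has no $\Oh(n^{2d-4-\varepsilon})$ time algorithm for any fixed $d\geq3$ and $\varepsilon>0$, even on the instances obtained with $h=(\log N)^{\Oh(1)}$;
\item[(b)] $\Pi$ is \classW{2}-hard parameterized by $d$ and, unless ETH fails, has no $f(d)\cdot n^{o(d)}$ time algorithm for any computable $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K=2d-4$; we may assume $\varepsilon\leq1$. A $w$-CNF formula on $\nu$ variables has $h=\nu^{\Oh(1)}$ distinct clauses. Split the variables evenly into $K$ groups and list the assignments to each group, with repetitions if needed, so that every list has length $N=2^{\lceil\nu/K\rceil}$. Let $\bfu_{t,p}[j]=0$ exactly when the $p$-th assignment to group $t$ satisfies clause $j$. A solution exists if and only if the formula is satisfiable. An $\Oh(n^{K-\varepsilon})$ time algorithm for $\Pi$ would therefore solve $w$-\textsc{SAT} in $2^{(1-\varepsilon/K)\nu}\nu^{\Oh(1)}$ time for every $w$.

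(b) \textsc{Hitting Set} with $N$ elements, $h$ sets and solution size $K$ is \classW{2}-hard parameterized by $K$. Under ETH it has no $f(K)\cdot(N+h)^{o(K)}$ time algorithm~\cite[Chapters 13 and 14]{Cygan15}. We can make $K$ even by adding a singleton set with a new element. Now let $\bfu_{t,p}[j]=0$ exactly when element $p$ belongs to set $j$. This gives a polynomial reduction to $\Pi$ with $d=\Oh(K)$.
\end{proof}

\paragraph{Arms.}
Both of our reductions work in $\R^{K/2}\times\R^2$, and we write points as $(\bfx,y,z)$. Let $\bfa_1,\dots,\bfa_K$ be the standard unit vectors of $\R^{K/2}$ and their negatives. For $p\in\{0,\dots,N\}$ we call $p\,\bfa_t$ \emph{position $p$ of arm $t$}. Position $0$ is the origin, common to all arms, and position $N$ is the \emph{end} of the arm. The $\bfx$-part of every input point will be one of these positions.

We speak of $\bfx$-cuts, $y$-cuts and $z$-cuts according to the coordinate used. If an $\bfx$-cut separates two positions, then there are $t\in[K]$ and $p\in\{0,\dots,N-1\}$ such that it separates positions $p+1,\dots,N$ of arm $t$ from all other positions. We say that it \emph{cuts arm $t$ at $p$}. Cutting every arm $t$ at $p_t$ divides the input into $K+1$ \emph{pieces}: an \emph{outer} piece for each arm, and the \emph{inner} piece, which contains the origin.

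\section{Explainable Clustering}\label{sec:clustering}

\paragraph{Explainable $k$-means/median clustering.}
In \Means{} and \Median{}, the input is a collection $\bfX$ of $n$ points in $\R^d$, an integer $k$ and a rational number $B$. The question is whether $\bfX$ has an explainable $k$-clustering of cost at most $B$, for $q=2$ and $q=1$, respectively.

\begin{theorem}\label{thm:clustering}
Let $d\geq3$ and $\varepsilon>0$. Unless SETH fails, neither \Means{} nor \Median{} in $\R^d$ can be solved in $\Oh(n^{2d-4-\varepsilon})$ time, even if $k=(\log n)^{\Oh(1)}$ and all coordinates are integers of $\Oh(\log n)$ bits. Moreover, both problems are \classW{2}-hard parameterized by $d$ and cannot be solved in $f(d)\cdot n^{o(d)}$ time unless ETH fails.
\end{theorem}

We first describe the idea. The arms will be so short that only the $(y,z)$-plane matters for the cost. In this plane every intended cluster sits on the two endpoints of a unit segment, which we call a bar. Horizontal bars at the ends of the arms obstruct all $y$-cuts, and vertical bars at the origin obstruct all $z$-cuts. So a good tree has to begin by cutting every arm, and these cuts use up all its spare leaves.

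The positions of the cuts form a choice $\bfp$. For every coordinate of the selected vectors there is a cluster in which the difference between the numbers of points on the two endpoints records the sum of the $K$ selected bits. These differences stay bounded along the arms, which keeps the means of the clusters from drifting. For $k$-median, the cost of the cluster already detects whether all $K$ bits are ones. For $k$-means, the cost is essentially quadratic in the difference and sees only pairs of bits. We repair this with one more point, which the tree may give to either of two clusters.

The rest of the section proves Theorem~\ref{thm:clustering}.

\subsection{The construction}

Fix $q\in\{1,2\}$ and an instance of \OV{} with $K\geq2$ even and $h\geq1$. Let $m=Kh$. We define vectors $\bfv_{t,p}\in\{0,1\}^m$, with coordinates indexed by pairs $(i,\tau)\in[h]\times[K]$, by
\[
\bfv_{t,p}[(i,\tau)]=
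\begin{cases}
\bfu_{t,p}[i]&\text{if }t<\tau,\\
1-\bfu_{t,p}[i]&\text{if }t=\tau,\\
1&\text{if }t>\tau.
\end{cases}
\]
The product $\prod_t\bfv_{t,p_t}[(i,\tau)]$ equals one exactly when $\tau$ is the first index with $\bfu_{\tau,p_\tau}[i]=0$. From now on we index the coordinates by $j\in[m]$. For every choice $\bfp$ we have
\begin{equation}\label{eq:ip}
\ip(\bfp):=\sum_{j=1}^m\prod_{t=1}^K\bfv_{t,p_t}[j]\leq h,\quad\text{with equality if and only if $\bfp$ is a solution.}
\end{equation}
We use the parameters
\begin{gather*}
r=Km,\qquad \Delta=8Kr,\qquad F=(K+1)(r+1),\qquad g=(F+2)\Delta,\qquad A=g^2+1,\\
\ell=r(N+2),\qquad W=9m^2A^2\ell .
\end{gather*}
Note that $m\geq 2$, $r\geq4$ and $\Delta\geq64$.

\paragraph{Sites.}
For $i\in\{0,\dots,F\}$, the $i$-th \emph{layer} is
\[
L_i=\big\{(y,z)\in\{0,\dots,A-1\}^2\mid z\equiv gy+i\Delta \pmod A\big\}.
\]
The elements of the layers are called \emph{sites}.

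\begin{claim}\label{cl:sites}
In every layer, each of the two coordinates takes every value in $\{0,\dots,A-1\}$ exactly once. The layers are disjoint, and distinct sites are at $\ell_\infty$-distance at least $\Delta$. A site $\sigma\in L_0$ is at $\ell_\infty$-distance at least $2\Delta$ from every site other than $\sigma$ and $\sigma+(0,\Delta)$.
\end{claim}

\begin{proof}
The first statement holds because $g$ and $A$ are coprime. Suppose that $\beta\equiv g\alpha\pmod A$ for integers with $|\alpha|,|\beta|<g$. Then $|\beta-g\alpha|<A$, so $\beta=g\alpha$, and hence $\alpha=\beta=0$.

For $\sigma\in L_i$ and $\sigma'\in L_{i'}$, the vector $(\alpha,\beta)=\sigma'-\sigma-(0,(i'-i)\Delta)$ satisfies this congruence. Therefore either $\sigma'-\sigma=(0,(i'-i)\Delta)$ or $\|\sigma'-\sigma\|_\infty\geq g-F\Delta=2\Delta$. The remaining statements follow.
\end{proof}

\paragraph{Bars and heavy points.}
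The \emph{horizontal bar} at a site $\sigma$ has endpoints $\sigma$ and $\sigma+(1,0)$. The \emph{vertical bar} at $\sigma$ has the \emph{lower} endpoint $\sigma$ and the \emph{upper} endpoint $\sigma+(0,1)$. To \emph{place} a bar at a position $\bfx$ means to add to $\bfX$, for each of its two endpoints $(y,z)$, exactly $W$ copies of $(\bfx,y,z)$. These points are called \emph{heavy}.
\begin{itemize}
\item For every site of $L_1,\dots,L_{r+1}$, we place its vertical bar at the origin.
\item For $t\in[K]$ and every site of $L_{t(r+1)+1},\dots,L_{(t+1)(r+1)}$, we place its horizontal bar at the end of arm $t$.
\item For $j\in[m]$, let $\sigma_j$ be the site of $L_0$ with $z=2j$. Its vertical bar is the \emph{$j$-th test bar}. We place it at the origin and at the end of every arm.
\end{itemize}
There are $P=FA+m$ bars. We set $k=P+r$, which is the total number of placements. Since $2m+\Delta<A$, the point $\sigma_j+(0,\Delta)$ is a site of $L_1$. We call its bar the \emph{twin} of the $j$-th test bar.

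\paragraph{Light points.}
Put $\bfv_{t,-1}=\bfv_{t,N}=\zero$. For every $j\in[m]$ we add the following \emph{light} points.
\begin{itemize}
\item For $t\in[K]$ and $p\in\{0,\dots,N\}$, consider $\bfv_{t,p}[j]-\bfv_{t,p-1}[j]$. If it is nonzero, we add one point at position $p$ of arm $t$. This point lies on the upper endpoint of the $j$-th test bar if the difference is $1$, and on the lower endpoint if it is $-1$.
\item We add $K-1$ points at the origin, on the lower endpoint of the $j$-th test bar.
\item Only if $q=2$, we add the \emph{$j$-th pivot}. It has $\bfx=\zero$ and $(y,z)=\sigma_j+(0,\frac{\Delta+1}{2})$, so it is halfway between the midpoints of the $j$-th test bar and of its twin.
\end{itemize}
This completes the description of $\bfX$, except that the arms will be scaled down at the end of the proof. There are at most $\ell$ light points, so $n\leq2Wk+\ell\leq N\cdot(Kh)^{\Oh(1)}$, and $k=(Kh)^{\Oh(1)}$. All points have $y,z\in[0,A]$. The \emph{planar cost} of a clustering is its cost after projecting the points to the $(y,z)$-plane.

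\subsection{The structure of good trees}

A choice $\bfp$ divides $\bfX$ into $K+1$ pieces. We call a clustering \emph{$\bfp$-regular} if it has the following form. For every piece and every bar placed in it, there is one cluster. It consists of all points of the piece that lie on the endpoints of this bar and, in the inner piece, possibly some pivots. A regular clustering has exactly $k$ clusters.

A regular clustering has \emph{type} $\chi\in\{0,1\}^m$ if, for every $j$, the $j$-th pivot is in the inner cluster of the $j$-th test bar when $\chi_j=1$, and in the cluster of the twin when $\chi_j=0$. For $q=1$ this condition is void.

\begin{claim}\label{cl:realize}
For every $\bfp$ and $\chi$, the $\bfp$-regular clustering of type $\chi$ is an explainable $k$-clustering.
\end{claim}

\begin{proof}
First cut every arm $t$ at $p_t$. Divide each outer piece by $z$-cuts into the strips $z\in\{2i,2i+1\}$. This splits neither a horizontal bar nor a test bar. By Claim~\ref{cl:sites}, the sites in one strip differ by at least $\Delta$ in $y$, so $y$-cuts separate their bars.

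All bars of the inner piece are vertical. Divide this piece by $y$-cuts into columns with a single value of $y$, and separate the bars in each column by $z$-cuts. The $j$-th test bar and its twin are consecutive in their column, and the $j$-th pivot lies between them. The cut between these two bars can be made on either side of the pivot. Omitting all cuts with an empty side leaves a tree with $k$ leaves.
\end{proof}

The next claim is the converse. The heavy points of one placement, taken as a cluster, have planar cost $b:=2^{1-q}W\leq W$.

\begin{claim}\label{cl:regular}
Every explainable $k$-clustering of planar cost at most $kb+W$ is $\bfp$-regular for some choice $\bfp$.
\end{claim}

\begin{proof}
We first show that no cluster contains heavy points of two different bars. Fix an optimal center in the plane for each cluster. A bar \emph{owns} a cluster if its site is at $\ell_\infty$-distance less than $\Delta/2$ from the center. By Claim~\ref{cl:sites}, a cluster has at most one owner. A bar \emph{fails} if one of its heavy points lies in a cluster that it does not own. All $W$ copies of this point are in the same leaf, so they pay at least $W(\Delta/2-1)$.

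Let $f$ be the number of failing bars. Each of the other $P-f$ bars owns a cluster, so at most $k-(P-f)=r+f$ of them own two or more. If a bar does not fail and owns exactly one cluster, then all its heavy points share a center, and they pay at least $b$ per placement. A bar has at most $K+1$ placements. Hence the planar cost is at least
\[
kb-(r+2f)(K+1)W+fW(\Delta/2-1).
\]
If $f\geq1$, this is at least $kb+fW\big(4Kr-1-(r+2)(K+1)\big)>kb+W$, because $(r+2)(K+1)\leq\frac94Kr$. So $f=0$, and no cluster contains heavy points of two bars.

Consider a tree for the clustering, with all cuts that have an empty side removed. For a bar $\beta$, let $c(\beta)\geq1$ be the number of leaves that contain its heavy points. By the above,
\begin{equation}\label{eq:excess}
\sum_\beta\big(c(\beta)-1\big)\leq k-P=r.
\end{equation}
Walk down from the root as long as the current node has an $\bfx$-cut, always moving to the side of the origin. Let $v$ be the node where the walk stops. All bars placed at the origin reach $v$, so $v$ is not a leaf. It has a $y$-cut or a $z$-cut with a threshold in $[0,A)$.

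By Claim~\ref{cl:sites}, a $z$-cut at $v$ would split one vertical bar from each of $L_1,\dots,L_{r+1}$, contradicting~\eqref{eq:excess}. So $v$ has a $y$-cut. If the end of some arm reached $v$, this cut would split $r+1$ horizontal bars, which is again impossible. Thus every arm is cut during the walk, and the origin and the $K$ ends go to $K+1$ disjoint subtrees.

It follows that $c(\beta)\geq K+1$ for each of the $m$ test bars. Since $r=Km$, equality holds in~\eqref{eq:excess}. Therefore every leaf contains heavy points, and the heavy points of each placement lie in a single leaf. In particular, every cut has heavy points on both sides. Heavy points occur only at the origin and at the ends. So each arm $t$ is cut exactly once during the walk, say at $p_t$, and there are no $\bfx$-cuts in the $K+1$ subtrees. A light point other than a pivot then follows the heavy points of its piece that have the same $y$ and $z$. The clustering is $\bfp$-regular.
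\end{proof}

\subsection{The cost of a regular clustering}

Consider a $\bfp$-regular clustering. The \emph{imbalance} of a cluster of a test bar is the number of its points on the upper endpoint minus the number on the lower endpoint. The differences that define the light points telescope. Hence the cluster of the $j$-th test bar in the $t$-th outer piece has imbalance $-\bfv_{t,p_t}[j]$, and its cluster in the inner piece has imbalance
\[
s_j=\sum_{t=1}^K\bfv_{t,p_t}[j]-(K-1).
\]
All other clusters have equally many points on both endpoints. We have $1-K\leq s_j\leq1$, and $s_j=1$ exactly when all $K$ bits are ones. So
\begin{equation}\label{eq:plus}
\sum_{j=1}^m\max\{s_j,0\}=\ip(\bfp).
\end{equation}
Let $E=\frac{n-m}{4}+\frac{m\Delta^2}{4}$ and define
\[
T=\frac n2-\frac{m(K-1)}2-h\quad\text{if }q=1,\qquad\qquad
T=E-\frac{m\Delta^2+2\Delta h-1}{8W}\quad\text{if }q=2.
\]

\begin{claim}\label{cl:gap}
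If the instance of \OV{} has a solution, then some explainable $k$-clustering has planar cost at most $T$. Otherwise, every explainable $k$-clustering has planar cost at least $T+1/W$.
\end{claim}

\begin{proof}
For both values of $q$ we have $T\leq kb+\ell\Delta^2\leq kb+W/2$. By Claim~\ref{cl:regular}, it suffices to consider regular clusterings.

\smallskip\noindent\emph{Medians.}
A cluster with $\alpha$ and $\beta$ points on the two endpoints of a bar has planar cost $\min\{\alpha,\beta\}=(\alpha+\beta-|\alpha-\beta|)/2$. Using $|s_j|=2\max\{s_j,0\}-s_j$ and~\eqref{eq:plus}, the planar cost of the $\bfp$-regular clustering is
\[
\frac n2-\frac12\sum_{j=1}^m\Big(|s_j|+\sum_{t=1}^K\bfv_{t,p_t}[j]\Big)=\frac n2-\frac{m(K-1)}2-\ip(\bfp).
\]
Both statements now follow from~\eqref{eq:ip} and Claim~\ref{cl:realize}.

\smallskip\noindent\emph{Means.}
We identify points with their projections to the plane. For a cluster $\bfC$, let $\bfc_\bfC$ be the midpoint of its bar and let $\bfS_\bfC=\sum_{\bfw\in\bfC}(\bfw-\bfc_\bfC)$. The planar cost equals
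\begin{equation}\label{eq:means}
\sum_{\bfC}\sum_{\bfw\in\bfC}\|\bfw-\bfc_\bfC\|_2^2\;-\;\sum_{\bfC}\frac{\|\bfS_\bfC\|_2^2}{|\bfC|},
\end{equation}
and $2W\leq|\bfC|\leq2W+\ell$ for every cluster. A point other than a pivot contributes $1/4$ to the first sum. A pivot contributes $\Delta^2/4$ if it is with its test bar or with the twin. Otherwise it contributes at least $(3\Delta/2-1)^2\geq\Delta^2/4+1$, by Claim~\ref{cl:sites}.

Suppose that the last case occurs for some pivot. Then the first sum is at least $E+1$. Also $\sum_\bfC\|\bfS_\bfC\|_2\leq mK+2mA\leq3mA$, where the two terms account for the imbalances and for the pivots. So the second sum is at most $9m^2A^2/(2W)\leq1/2$, and the planar cost is at least $E+1/2\geq T+1/W$.

It remains to consider a clustering of some type $\chi$. The first sum in~\eqref{eq:means} then equals $E$. Put $G=4\sum_\bfC\|\bfS_\bfC\|_2^2$. Adding up over the inner clusters of the test bars, their twins, and the outer clusters of the test bars, we get
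\[
G=\sum_{j=1}^m\Big((s_j+\Delta\chi_j)^2+\Delta^2(1-\chi_j)+\sum_{t=1}^K\bfv_{t,p_t}[j]\Big)
=m\Delta^2+2\Delta\sum_{j=1}^m\chi_js_j+\rho,
\]
where $0\leq\rho\leq m\big((K-1)^2+K\big)\leq\Delta/8$. In particular, $G\leq2m\Delta^2$. The second sum in~\eqref{eq:means} is at most $G/(8W)$. Since $W\geq m\Delta^2\ell$, it is at least
\[
\frac{G}{8W}\Big(1-\frac{\ell}{2W}\Big)\geq\frac{G-1}{8W}.
\]

If $\bfp$ is a solution, let $\chi_j=1$ exactly when $s_j=1$. By~\eqref{eq:ip} and~\eqref{eq:plus}, $G\geq m\Delta^2+2\Delta h$, so the planar cost is at most $T$. This clustering is explainable by Claim~\ref{cl:realize}.

If there is no solution, then $\sum_j\chi_js_j\leq h-1$ for all $\bfp$ and $\chi$. Hence $G\leq m\Delta^2+2\Delta(h-1)+\Delta/8\leq m\Delta^2+2\Delta h-9$, and the planar cost is at least $T+1/W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Multiply the $\bfx$-parts of all points by $\lambda=1/(2nNW)$. This changes neither the set of explainable clusterings nor their planar costs. Using the origin as the center, the $\bfx$-coordinates now contribute at most $n(\lambda N)^q\leq1/(2W)$ to the cost of any clustering.

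Let $B=T+1/(2W)$. By Claim~\ref{cl:gap}, an explainable $k$-clustering of cost at most $B$ exists if and only if the instance of \OV{} has a solution. Multiplying all coordinates by $1/\lambda$, and $B$ by $1/\lambda^q$, makes the coordinates integers of $\Oh(\log n)$ bits. We have $d=K/2+2$, $N\leq n\leq N\cdot(Kh)^{\Oh(1)}$ and $k=(Kh)^{\Oh(1)}$, and the instance can be written down in the time required by Lemma~\ref{lem:ov}. The theorem follows from that lemma.
\end{proof}

\section{Minimum Decision Tree Size}\label{sec:dts}

\paragraph{Smallest consistent trees.}
In \DTS{}, the input is a set of $n$ points in $\R^d$, each colored red or blue, and an integer $k$. A threshold tree is \emph{consistent} if no leaf receives points of both colors. The question is whether there is a consistent tree with at most $k$ leaves.

There are no costs to balance in this problem, so we test the selected vectors differently. Every one in a selected vector corresponds to a pair of blue points that is split by the cut of the arm. The inner point of the pair must then join another blue leaf. For each coordinate of the vectors, we provide only $K-1$ leaves that can take such a point.

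\begin{theorem}\label{thm:dts}
Let $d\geq3$ and $\varepsilon>0$. Unless SETH fails, \DTS{} in $\R^d$ cannot be solved in $\Oh(n^{2d-4-\varepsilon})$ time. Moreover, the problem is \classW{2}-hard parameterized by $d$ and cannot be solved in $f(d)\cdot n^{o(d)}$ time unless ETH fails.
\end{theorem}

\begin{proof}
Fix an instance of \OV{} with $K\geq2$ even. We use two gadgets. Each has a \emph{location} $(\bfx,y)$ and an integer \emph{level} $c$.
\begin{itemize}
\item A \emph{switch} consists of a red point $(\bfx,y,4c)$ and a blue point $(\bfx,y,4c+1)$, called its \emph{main} points. A \emph{closed} switch has in addition the red point $(\bfx,y,4c+2)$. The other switches are \emph{open}.
\item A \emph{loose point} is a single blue point $(\bfx,y,4c+1)$.
\end{itemize}
For $t\in[K]$ and $j\in[h]$, let $y_{t,j}=2K(j-1)+2t$, and let $Y=2Kh+2$. We create gadgets in the order below. Each gadget gets a new level, higher than all earlier ones, unless it is said to be \emph{attached} to a switch. In that case it gets the level of this switch.
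\begin{enumerate}
\item The \emph{base}: an open switch at $(\zero,0)$.
\item For $j\in[h]$ and $t\in[K-1]$, a \emph{$j$-token}: an open switch at $(\zero,y_{t,j}+1)$.
\item For $j\in\{0,\dots,h\}$, a \emph{post}: a closed switch at $(\zero,2Kj+1)$.
\item For every pair $(t,j)\in[K]\times[h]$ in turn, the \emph{row} $(t,j)$. For $p=N-1,\dots,0$ in this order, if $\bfu_{t,p}[j]=1$, we create a closed switch at $((p+1)\bfa_t,y_{t,j})$ with an attached loose point at $(p\,\bfa_t,y_{t,j})$. The row ends with its \emph{head}, a closed switch at $(\zero,y_{t,j})$.
\item For $t\in[K]$, the \emph{$t$-th beam}: a closed switch at $(N\bfa_t,0)$ with an attached loose point at $(N\bfa_t,Y)$.
\item The \emph{top}: a loose point at $(\zero,0)$.
\item The \emph{caps}: open switches at the location of every head and of every post, and at $(N\bfa_t,0)$ for every $t\in[K]$.
\end{enumerate}
There are $\Oh(KhN)$ points, and all switches have distinct levels. Let $k$ be twice the number of switches. By Lemma~\ref{lem:ov}, it suffices to prove the next two claims.

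\begin{claim}\label{cl:dts-yes}
If there is a solution $\bfp$, then there is a consistent tree with $k$ leaves.
\end{claim}

\begin{proof}
We divide the points into cells by $\bfx$-cuts and $y$-cuts. Cut every arm $t$ at $p_t$, and let each outer piece be a cell. For $j\in[h]$, fix an index $\tau_j$ with $\bfu_{\tau_j,p_{\tau_j}}[j]=0$. Divide the inner piece by $y$-cuts into one cell for $y=0$, one cell for each post, and one cell for each row. The $j$-token between rows $(t,j)$ and $(t+1,j)$ goes to the cell of the former if $t<\tau_j$, and to the cell of the latter otherwise. So the cell of every row $(t,j)$ with $t\neq\tau_j$ gets exactly one token.

Now read the colors in a cell in the order of increasing $z$. Points with equal $z$ have equal colors. The highest switch of every cell is open, since it is a cap or the base. So the third point of each closed switch is followed by the red main point of the next switch. Hence the switches of a cell form exactly two monochromatic runs per switch.

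A loose point that is in the same cell as the switch it is attached to creates no new run. Only two kinds of loose points remain. One is the top, which directly follows the blue point of the base. The other is the loose point at position $p_t$ of a row $(t,j)$ with $\bfu_{t,p_t}[j]=1$. Here $t\neq\tau_j$, so the cell contains a token. Levels decrease along the arm, so this point is lower than all other points of its row in the inner piece. It therefore directly follows the blue point of the token.

Thus every cell has two runs per switch. Separating the runs by $z$-cuts gives a consistent tree with $k$ leaves.
\end{proof}

\begin{claim}\label{cl:dts-no}
If there is a consistent tree with at most $k$ leaves, then there is a solution.
\end{claim}

\begin{proof}
Take two switches. The bounding box of their red main points contains the blue point of the lower switch. The bounding box of their blue points contains the red main point of the higher switch. So the $k$ main points lie in distinct leaves, and every leaf contains exactly one of them. In particular, every loose point shares its leaf with the blue point of a unique switch, which we call its \emph{host}.

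The host cannot be on a higher level than the loose point, since the leaf would then contain the red main point of the host. It cannot be a closed switch on a lower level, since the leaf would contain its third point. So the host is the switch to which the point is attached, or the base, or a token.

In the last two cases the leaf contains a point with $\bfx=\zero$, and its range of $z$ covers the levels of all posts. Hence no post has its $y$-coordinate between those of the loose point and the host. This gives the following.
\begin{enumerate}
\item[(i)] The host of the top is the base.
\item[(ii)] The two blue points of a beam lie in the same leaf.
\item[(iii)] The host of a loose point of row $(t,j)$ is either the switch it is attached to or a $j$-token.
\end{enumerate}

Fix $t\in[K]$ and consider four blue points: that of the base, the top, and the two of the $t$-th beam. Two of them are main points, so they are not all in one leaf. Let $v$ be the last node reached by all four. Its cut separates some two of them. A $y$-cut that does so violates~(ii), and a $z$-cut that does so violates~(i). Therefore $v$ cuts arm $t$ at some $p_t\in\{0,\dots,N-1\}$.

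The bounding box of the four points contains all rows $(t,j)$, $j\in[h]$, so these rows reach $v$. If $\bfu_{t,p_t}[j]=1$, then the cut at $v$ separates the loose point at position $p_t$ of row $(t,j)$ from its switch. By~(iii), the host of this point is a $j$-token.

We claim that $\bfp=(p_1,\dots,p_K)$ is a solution. Otherwise there is a $j$ with $\bfu_{t,p_t}[j]=1$ for all $t$. There are only $K-1$ $j$-tokens, so one of them hosts loose points of two different rows. The bounding box of these two points and the blue point of the token contains the head of the lower of the two rows. The head has red points, which contradicts consistency.
\end{proof}

This completes the proof of Theorem~\ref{thm:dts}.
\end{proof}

A tree is consistent exactly when its leaves can be labeled with zero training error. This is so both for the number of misclassified points and, if the colors are read as the values $0$ and $1$, for the sum of squared errors.

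\begin{corollary}\label{cor:error}
The lower bounds of Theorem~\ref{thm:dts} hold for computing the minimum training error of a classification or regression tree with at most $k$ leaves, and for approximating it within any multiplicative factor.
\end{corollary}

\section{Approximate Explainable Clustering}\label{sec:approx}

\paragraph{Approximating the cost.}
Let $\OPT$ be the minimum cost of an explainable $k$-clustering of $\bfX$. We now look for an explainable $k$-clustering of the whole of $\bfX$ with cost at most $(1+\varepsilon)\OPT$. Our algorithm guesses the shape of the tree, the coordinate at each node, and a rounded cost for each leaf. It then finds the thresholds by binary search, as is done for consistent trees in~\cite{KLM23,OS21}.

\begin{theorem}\label{thm:approx}
Let $0<\varepsilon\leq1$, and let $\bfX$ consist of $n$ points in $\R^d$ with integer coordinates of absolute value at most $U$, where $U\geq1$. For both objectives, an explainable $k$-clustering of cost at most $(1+\varepsilon)\OPT$ can be found with $(\Oh(d/\varepsilon))^k\cdot n^{1+o(1)}\cdot\log(2dU)$ arithmetic operations.
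\end{theorem}

\begin{proof}
A \emph{plan} is a full binary tree with a coordinate at every nonleaf node and a nonnegative \emph{budget} at every leaf. It is \emph{feasible} for $\bfY\subseteq\bfX$ if thresholds can be chosen so that, for every leaf, the cost of the points of $\bfY$ that reach it is within its budget. Leaves may be empty. Deleting points does not increase $\cost_q$, so a plan that is feasible for $\bfY$ is feasible for every subcollection of $\bfY$.

\begin{claim}\label{cl:plan}
For a plan with $k$ leaves, one can decide feasibility for $\bfX$, and find suitable thresholds if they exist, with $2^{\Oh(k)}\cdot d\cdot n^{1+o(1)}$ operations.
\end{claim}

\begin{proof}
We use recursion on the plan, with a current collection $\bfY$. At a leaf we compute $\cost_q(\bfY)$ with $\Oh(nd)$ operations. At a node with coordinate $i$, it suffices to consider at most $n+1$ thresholds: $-\infty$ and the $i$-th coordinates of the input points.

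Suppose that the left subplan has at most as many leaves as the right one; the other case is symmetric. The thresholds $\theta$ for which the left subplan is feasible for $\{\bfw\in\bfY\mid\bfw[i]\leq\theta\}$ form a nonempty prefix of the sorted list. We find the largest one, $\theta^*$, by binary search with at most $\mu=\lceil\log_2(n+1)\rceil+1$ recursive calls. A smaller threshold only sends more points to the right. So the plan is feasible for $\bfY$ if and only if the right subplan is feasible for $\{\bfw\in\bfY\mid\bfw[i]>\theta^*\}$, and one more call decides this.

A root-leaf path enters the smaller subplan at most $\log_2k$ times. Hence the number of calls at any node is at most
\[
\mu^{\log_2k}\leq2^{(\log_2k)^2/2}\cdot2^{(\log_2\mu)^2/2}=2^{\Oh(k)}\cdot n^{o(1)}.
\]
Each call takes $\Oh(nd)$ operations outside the recursion.
\end{proof}

A cluster with two distinct integer points costs at least $1/2$, so either $\OPT=0$ or $1/2\leq\OPT\leq ndU^2$. Let $V$ range over $0$ and the powers of two in $[1/2,2ndU^2]$. For each $V$, we enumerate all plans with $k$ leaves whose budgets have the form $b_i\cdot\varepsilon V/(2k)$, where $b_1,\dots,b_k$ are nonnegative integers with sum at most $2k/\varepsilon+k$. Their number is at most
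\[
4^k\cdot d^{k-1}\cdot\binom{\lfloor2k/\varepsilon\rfloor+2k}{k}\leq4^k\cdot d^{k-1}\cdot(4e/\varepsilon)^k .
\]
We apply Claim~\ref{cl:plan} to every plan and return the cheapest clustering found. This gives the stated running time.

One of the values satisfies $\OPT\leq V\leq2\,\OPT$. Take an optimal tree, with empty leaves added if it has fewer than $k$. Round the cost of every leaf up to a multiple of $\varepsilon V/(2k)$; if $V=0$, all budgets are zero. The resulting plan is feasible and is among those enumerated. Its budgets sum to at most $\OPT+\varepsilon V/2\leq(1+\varepsilon)\OPT$, and this bounds the cost of the clustering found for it.
\end{proof}

Theorem~\ref{thm:approx} also solves the problem of Bandyapadhyay et al.~\cite{BFGLPS22} in which $\varepsilon n$ points may be deleted and the cost must not exceed $\OPT$. Suppose that $\varepsilon n\geq1$. Compute a $(1+\varepsilon/2)$-approximation and delete the $\lfloor\varepsilon n\rfloor\geq\varepsilon n/2$ points that are farthest from their centers. The remaining cost is at most $(1-\varepsilon/2)(1+\varepsilon/2)\OPT\leq\OPT$. If $\varepsilon n<1$, one can try all of the at most $(4dn)^k\leq(4d/\varepsilon)^k$ trees. This improves the factor $(8dk/\varepsilon)^k$ in their running time to $(\Oh(d/\varepsilon))^k$.

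\section{Conclusion}\label{sec:concl}

Under SETH, dynamic programming over boxes is optimal, up to an additive constant in the exponent, for explainable $k$-means, explainable $k$-median, and smallest decision trees. We end with three questions.

Our reductions reserve two coordinates for testing, and they say nothing about the plane. What is the exact exponent for each fixed $d$, in particular for $d=2$? Theorem~\ref{thm:clustering} uses polylogarithmically many clusters, while Theorem~\ref{thm:approx} is only approximate. Is exact explainable clustering fixed-parameter tractable in $k+d$? Finally, Theorem~\ref{thm:dts} distinguishes $k$ leaves from $k+1$. Does a constant-factor approximation of the number of leaves also require $n^{2d-\Oh(1)}$ time?

\begin{thebibliography}{99}
\small

\bibitem{BFGLPS22}
S.~Bandyapadhyay, F.~V. Fomin, P.~A. Golovach, W.~Lochet, N.~Purohit, and K.~Simonov.
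How to find a good explanation for clustering?
In \emph{AAAI}, 2022. arXiv:2112.06580.

\bibitem{CH22}
M.~Charikar and L.~Hu.
Near-optimal explainable $k$-means for all dimensions.
In \emph{SODA}, 2022. arXiv:2106.15566.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{EMN22}
H.~Esfandiari, V.~Mirrokni, and S.~Narayanan.
Almost tight approximation algorithms for explainable clustering.
In \emph{SODA}, 2022. arXiv:2107.00774.

\bibitem{GJPS21}
B.~Gamlath, X.~Jia, A.~Polak, and O.~Svensson.
Nearly-tight and oblivious algorithms for explainable clustering.
In \emph{NeurIPS}, 2021. arXiv:2106.16147.

\bibitem{GPSY23}
A.~Gupta, M.~R. Pittu, O.~Svensson, and R.~Yuan.
The price of explainability for clustering.
In \emph{FOCS}, 2023. arXiv:2304.09743.

\bibitem{IP01}
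R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KLM23}
S.~G. Kobourov, M.~L\"offler, F.~Montecchiani, M.~Pilipczuk, I.~Rutter, R.~Seidel, M.~Sorge, and J.~Wulms.
The influence of dimensions on the complexity of computing decision trees.
In \emph{AAAI}, 2023. arXiv:2205.07756.

\bibitem{Laber22}
E.~S. Laber.
The computational complexity of some explainable clustering problems.
arXiv:2208.09643, 2022.

\bibitem{MS21}
K.~Makarychev and L.~Shan.
Near-optimal algorithms for explainable $k$-medians and $k$-means.
In \emph{ICML}, 2021. arXiv:2107.00798.

\bibitem{MDRF20}
M.~Moshkovitz, S.~Dasgupta, C.~Rashtchian, and N.~Frost.
Explainable $k$-means and $k$-medians clustering.
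In \emph{ICML}, 2020. arXiv:2002.12538.

\bibitem{OS21}
S.~Ordyniak and S.~Szeider.
Parameterized complexity of small decision tree learning.
In \emph{AAAI}, 2021.

\bibitem{PW10}
M.~P\u{a}tra\c{s}cu and R.~Williams.
On the possibility of faster SAT algorithms.
In \emph{SODA}, 2010.

\bibitem{Williams05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theor. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}
\end{document}
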